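\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\title{A Superquadratic Expander Bound from Close Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, elementary proof of the theorem of Roche-Newton and Warren that $(ab-cd)/(a-c)$ is a superquadratic expander. The proof also raises their exponent $2+\frac1{14}$: for every finite $A\subset\R$ with at least two elements,
\[
\left|\left\{\frac{ab-cd}{a-c}: a,b,c,d\in A,\ a\neq c\right\}\right|\gg |A|^{2+\frac18}.
\]
Earlier proofs rest on energy estimates in the affine group. We count pairs of neighbouring points on a line instead, following the proximity method of Solymosi and Zahl. The whole argument is derived from one pigeonhole lemma, and no incidence theorem is assumed.
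\end{abstract}

\section{Introduction}

We study incidences between points and lines which both come from Cartesian products. For finite sets $\cP$ of points and $\cL$ of lines in $\R^2$, let $I(\cP,\cL)$ count the pairs $(p,l)\in\cP\times\cL$ with $p\in l$. Szemer\'edi and Trotter \cite{SzTr} proved that\footnote{We write $X\ll Y$ or $Y\gg X$ when $X\leq CY$ for an absolute constant $C$. Also, $\R^*=\R\setminus\{0\}$ and $A^{-1}=\{1/a:a\in A\}$.}
\[
I(\cP,\cL)\ll|\cP|^{2/3}|\cL|^{2/3}+|\cP|+|\cL|.
\]
This is sharp in general, but more can be said about special families of lines. Call a line \emph{oblique} if it is neither horizontal nor vertical. For a finite set $A\subset\R^*$, let $\cL_A$ be the family of the $|A|^2$ oblique lines
\[
ax+by=1,\qquad a,b\in A.
\]

Rudnev and Shkredov \cite{RuSh} treated oblique lines as elements of the affine group. They bounded $I(U\times U,\cL)$ in terms of the energy $E(\cL)$, which counts the solutions in $\cL$ to $l_1^{-1}l_2=l_3^{-1}l_4$. Roche-Newton and Warren \cite[Theorem 3]{RNW} showed that $E(\cL_A)\ll|A|^{11/2}$, and the two results together give
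\begin{equation}\label{old}
I(U\times U,\cL_A)\ll|A|^{19/12}|U|^{7/6}+|A|^2|U|^{1/2}.
\end{equation}
We prove a stronger estimate directly.

\begin{Theorem}\label{incidence}
For all finite sets $A\subset\R^*$ and $U\subset\R$,
\[
I(U\times U,\cL_A)\ll|A|^{11/7}|U|^{8/7}+|A|^2.
\]
\end{Theorem}

The plan of the proof is to pass to pairs of points which are close in the ordering of $U$, and then apply an incidence bound to these pairs. This plan is due to Solymosi and Zahl \cite{SZ}, who used it for the Elekes--Szab\'o problem. Counting close pairs to get elementary incidence bounds on grids is older; see Solymosi and Tardos \cite{SoTa}, and also \cite[Section 2]{SdZ}. The step we add is specific to $\cL_A$. Two points on the line $ax+by=1$ give an identity $ag+bh=1$ between affine functions, and evaluating it at the root of $h$ eliminates $b$.

\subsection{An Application to the Sum-Product Phenomenon}

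A set built from $A$ by both addition and multiplication is expected to be much larger than $A$. The example which concerns us is
\[
Q[A]:=\left\{\frac{ab-cd}{a-c}:a,b,c,d\in A,\ a\neq c\right\},
\]
the set of $y$-intercepts of the non-vertical lines spanned by $A\times A$. Murphy, Roche-Newton and Shkredov \cite{MRNS} proved that $|Q[A]|\gg|A|^2$. The main expander theorem of Roche-Newton and Warren \cite[Theorem 6]{RNW} is the superquadratic bound
\begin{equation}\label{RNWbound}
|Q[A]|\gg|A|^{2+\frac1{14}}.
\end{equation}
Its proof combines a projective transformation, Beck's Theorem, and the two results behind \eqref{old}. Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW} later recovered the same exponent from a general energy bound, based on the point-plane incidence theorem. Their proof also passes through the theorem of Rudnev and Shkredov.

Theorem \ref{incidence} replaces both that theorem and the energy bound, and gives the following strengthening of \eqref{RNWbound}.

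\begin{Theorem}\label{expander}
Every finite set $A\subset\R$ with $|A|\geq2$ satisfies
\[
|Q[A]|\gg|A|^{2+\frac18}.
\]
\end{Theorem}

We know of no earlier improvement to the exponent in \eqref{RNWbound}. Unlike the energy method, our argument depends on the ordering of $\R$. The energy estimates and the asymmetric sum-product theorem of \cite{RNW} are separate results, which we neither use nor reprove.

\subsection{Structure of this paper}

Section \ref{sec:close} contains the pigeonhole lemma and the proof of Theorem \ref{incidence}, and Section \ref{sec:intercepts} deduces Theorem \ref{expander}. Along the way we need the grid cases of the theorems of Szemer\'edi--Trotter and Beck. These are classical, but each follows from the lemma in a few lines, so we include their proofs.

\section{Close Pairs on Lines}\label{sec:close}

Most consecutive points on a line are close in both coordinates. The following form of this observation is a variant of the lemmas in \cite[Section 2]{SZ}.

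\begin{Lemma}\label{close}
Let $X,Y\subset\R$ be finite, let $\cL$ be a non-empty finite set of oblique lines, and suppose that $I:=I(X\times Y,\cL)\geq2|\cL|$. Then there are sets $H_X\subset X^2$ and $H_Y\subset Y^2$ of pairs of distinct numbers, with
\[
|H_X|\ll\frac{|X|^2|\cL|}{I},\qquad |H_Y|\ll\frac{|Y|^2|\cL|}{I},
\]
such that for at least $I/4$ choices of $(x,x')\in H_X$ and $(y,y')\in H_Y$, the points $(x,y)$ and $(x',y')$ lie on a common line of $\cL$. If $X=Y$ then $H_X=H_Y$.
\end{Lemma}

\begin{proof}
List $X$ in increasing order, and say that its $i$th and $j$th elements have \emph{gap} $|i-j|$. Let $H_X$ consist of the ordered pairs of distinct elements with gap at most $8|X||\cL|/I$, so that $|H_X|\leq16|X|^2|\cL|/I$. Define $H_Y$ in the same way.

On each line of $\cL$, list the points of $X\times Y$ from left to right, and call two consecutive points $(x,y),(x',y')$ a \emph{step}. There are at least $I-|\cL|\geq I/2$ steps, all distinct because two points determine a line. Both coordinates are strictly monotone along an oblique line, so the gaps of the pairs $(x,x')$ sum to at most $|X|$ on each line, and to at most $|X||\cL|$ in total. Hence at most $I/8$ steps have $(x,x')\notin H_X$. Likewise, at most $I/8$ steps have $(y,y')\notin H_Y$. At least $I/4$ steps remain.
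\end{proof}

The Szemer\'edi--Trotter bound for grids is an immediate consequence.

\begin{Corollary}\label{grid}
Let $X,Y\subset\R$ be finite, let $\cL$ be a finite set of oblique lines, and write $I=I(X\times Y,\cL)$. Then either $I<2|\cL|$ or $I\ll(|X||Y||\cL|)^{2/3}$.
\end{Corollary}

\begin{proof}
If $I\geq2|\cL|>0$, then Lemma \ref{close} gives $I/4\leq|H_X||H_Y|\ll(|X||Y||\cL|)^2/I^2$.
\end{proof}

\subsection{Proof of Theorem \ref{incidence}}

\begin{proof}
Write $n=|A|$ and $I=I(U\times U,\cL_A)$. We may assume that $I\geq2n^2>0$. Lemma \ref{close} provides a set $H$ of pairs of distinct numbers, with $|H|\ll n^2|U|^2/I$, for which the system
\begin{equation}\label{system}
au+bv=1,\qquad au'+bv'=1,\qquad a,b\in A,\quad (u,u'),(v,v')\in H
\end{equation}
has at least $I/4$ solutions. We now bound the number of solutions from above.

Identify a pair $(u,u')\in H$ with the affine function $g(t)=(1-t)u+tu'$, and also with the graph of this function. Since $u\neq u'$, this makes $H$ a set of $|H|$ distinct oblique lines. If $h$ is the function corresponding to $(v,v')$, then \eqref{system} says that $ag+bh$ takes the value $1$ at $t=0$ and at $t=1$. Therefore
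\begin{equation}\label{identity}
ag(t)+bh(t)=1\qquad\text{for all }t\in\R.
\end{equation}
The function $h$ has a unique root $w$, and putting $t=w$ gives $g(w)=1/a$. So each solution produces an incidence between the point $(w,1/a)$ and the line $g\in H$.

Let $\mu(w)$ be the number of functions in $H$ with root $w$. Once $w$, $a$ and $g$ are fixed, \eqref{identity} fixes the product $bh$, so each of $b$ and $h$ determines the other. There are $n$ choices for $b$ and $\mu(w)$ choices for $h$, and so one incidence arises from at most $\min\{n,\mu(w)\}$ solutions. This minimum is the number of $j\in\{1,\dots,n\}$ for which $w$ belongs to
\[
W_j:=\{w\in\R:\mu(w)\geq j\}.
\]
As $\sum_w\mu(w)=|H|$, we have $|W_j|\leq|H|/j$. By Corollary \ref{grid},
\[
\frac I4\leq\sum_{j=1}^nI(W_j\times A^{-1},H)
\ll\sum_{j=1}^n\left(\left(\frac{n|H|^2}{j}\right)^{2/3}+|H|\right)
\ll n|H|^{4/3}.
\]
Substituting $|H|\ll n^2|U|^2/I$ yields $I^{7/3}\ll n^{11/3}|U|^{8/3}$, that is, $I\ll n^{11/7}|U|^{8/7}$.
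\end{proof}

\section{Intercepts of Spanned Lines}\label{sec:intercepts}

A line is \emph{spanned} by a point set if it contains at least two of its points. We deduce Theorem \ref{expander} by the reduction used in \cite{RNW}: the grid $A\times A$ spans many lines, and by symmetry both intercepts of each oblique one lie in $Q[A]$. The first of these facts is a case of Beck's Theorem \cite{Beck}.

\begin{Lemma}\label{beck}
If $A\subset\R$ and $|A|=n\geq2$, then $A\times A$ spans $\gg n^4$ oblique lines.
\end{Lemma}

\begin{proof}
Let the spanned oblique lines contain $k_1\geq\dots\geq k_s\geq2$ points of $A\times A$. The first $i$ of them have at least $ik_i\geq2i$ incidences, so Corollary \ref{grid} gives $ik_i\ll(n^2i)^{2/3}$. Any two points of $A\times A$ which differ in both coordinates lie on one of the $s$ lines. Hence
\[
n^2(n-1)^2\leq\sum_{i=1}^sk_i^2\ll n^{8/3}\sum_{i=1}^si^{-2/3}\ll n^{8/3}s^{1/3},
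\]
and $s\gg n^4$.
\end{proof}

\subsection{Proof of Theorem \ref{expander}}

\begin{proof}
Since $Q[A]$ is non-empty, we may assume that $n=|A|$ is large. Removing an element cannot enlarge $Q[A]$, so we may also assume that $0\notin A$. Put
\[
U=\{1/q:q\in Q[A],\ q\neq0\}.
\]
An oblique line through two points $(a,d)$ and $(c,b)$ of $A\times A$ has $x$-intercept and $y$-intercept
\[
\frac{ab-cd}{b-d}\qquad\text{and}\qquad\frac{ab-cd}{a-c},
\]
both of which belong to $Q[A]$. If the line misses the origin, it therefore has an equation $ux+vy=1$ with $(u,v)\in U\times U$. At most $n^2$ spanned lines pass through the origin, so Lemma \ref{beck} gives $\gg n^4$ distinct pairs $(u,v)$ of this kind.

For each such pair, the line $ux+vy=1$ contains some point $(a,b)\in A\times A$. Equivalently, the point $(u,v)$ lies on the line $ax+by=1$ of $\cL_A$. Theorem \ref{incidence} now gives
\[
n^4\ll I(U\times U,\cL_A)\ll n^{11/7}|U|^{8/7}+n^2.
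\]
The last term is negligible for large $n$, and we conclude that $|Q[A]|\geq|U|\gg n^{17/8}$.
\end{proof}

\end{document}
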